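\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}

\title{Generalized Ramsey numbers of cycles via sampling and recolouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For fixed $3\le k\le \ell$, the least number of colours in an edge-colouring of $K_n$ that puts at least three colours on every cycle of length between $k$ and $\ell$ is $n/(k-2)+o(n)$. This was shown by Lane and Morrison, and independently by Bal, Bennett, Heath and Zerbib, using a pseudorandom form of the conflict-free hypergraph matching theorem. We give a short proof from first principles. The upper bound uses only the inequalities of Markov and Chebyshev and the Lov\'asz Local Lemma.
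\end{abstract}

\section{Introduction}

Ramsey's theorem limits our ability to colour a large complete graph so that each copy of a given graph sees two colours. One can also ask for more than two. For a graph $G$, a family of graphs $\mathcal F$ and $q\ge2$, an \emph{$(\mathcal F,q)$-colouring} of $G$ is an edge-colouring with at least $q$ colours on each copy of each member of $\mathcal F$. The \emph{generalized Ramsey number} $r(G,\mathcal F,q)$ is the least number of colours in such a colouring.

These numbers go back to Erd\H{o}s and Shelah~\cite{Erdos}, and were first studied systematically by Erd\H{o}s and Gy\'arf\'as~\cite{EGy} and by Axenovich, F\"uredi and Mubayi~\cite{AFM}. Joos and Mubayi~\cite{JM} showed that $r(K_n,C_4,3)=n/2+o(n)$. Our subject is the following extension of their result, in which $C_{[k,\ell]}:=\{C_k,\ldots,C_\ell\}$. It is due to Lane and Morrison~\cite{LM} and, independently, to Bal, Bennett, Heath and Zerbib~\cite{BBHZ}.

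\begin{restatable}{theorem}{mainthm}\label{thm:main}
If $3\le k\le\ell$ are fixed integers, then
\[ r(K_n,C_{[k,\ell]},3)=\frac{n}{k-2}+o(n). \]
\end{restatable}

Both proofs follow the two-stage plan of Bennett, Cushman, Dudek and Pra\l at~\cite{BCDP}. Most edges are coloured using the conflict-free matching theorem of Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL}, and the rest using the Local Lemma. The second stage needs the first colouring to be pseudorandom, which is ensured by tracking several families of test functions. Joos, Mubayi and Smith~\cite{JMS} later combined the two stages into one general theorem, from which they deduce the bound for a single cycle length concisely. That theorem is itself proved from~\cite{GJKKL} using test functions. All of these proofs therefore rest on a long analysis of a random greedy process.

We keep the two stages, but remove the test functions and that analysis. There are two ideas.

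First, we let the second stage \emph{recolour} a few cliques from the first. Pseudorandomness was needed only to handle $4$-cycles that alternate between the stages, and such a cycle can instead be destroyed by changing a first-stage colour. As a result, any conflict-free matching of nearly full size will do.

Second, the mere existence of such a matching has a short proof. We sample a bounded-degree instance with no short cycles and pass through its edges once, accepting each with the same overall probability. The obstacles to accepting an edge are then exactly independent, so the analysis comes down to one inequality.

For matchings in graphs, sampling followed by this acceptance rule was used by Kulkarni, Liu, Sah, Sawhney and Tarnawski~\cite{KLSST}, and a related rule appears in work of Cohen and Wajc~\cite{CW}. Spencer~\cite{Spencer} used local tree structure to find hypergraph matchings. Sampling to remove short cycles appears in work of Duke, Lefmann and R\"odl~\cite{DLR} and, for conflicts, of Delcourt and Postle~\cite{DP}. Our auxiliary hypergraph, the count of its conflicts and the three basic types of bad pattern follow~\cite{BBHZ,JM,LM}. To our knowledge, the recolouring step and the use of the acceptance rule to avoid conflicts are new.

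In Section~\ref{sec:matchings} we prove the matching theorem that we need. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:concl} has some final comments.

\section{Conflict-Free Hypergraph Matchings}\label{sec:matchings}

Fix integers $a,\ell\ge3$, and let $\cH$ be an $a$-uniform hypergraph with edge set $E$. A \emph{conflict system} $\cC$ for $\cH$ is a family of subsets of $E$, called \emph{conflicts}, each of size between $3$ and $\ell$. A subset of $E$ is \emph{$\cC$-free} if it contains no conflict. We prove the following qualitative form of results from~\cite{DP,GJKKL}. It concerns a sequence of triples $(\cH,\cC,d)$ with $d\to\infty$, and its estimates are uniform over all choices of vertices and edges.

\begin{theorem}\label{thm:matching}
Suppose that
\begin{enumerate}[label=(C\arabic*)]
\item each vertex lies in at most $d$ edges, and any two vertices lie together in $o(d)$ edges;
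\item for each $s$, each edge lies in $O(d^{s-1})$ conflicts of size $s$;
\item for $2\le t<s$, any $t$ edges lie together in $o(d^{s-t})$ conflicts of size $s$.
\end{enumerate}
Then $\cH$ has a $\cC$-free matching of size at least $(1-o(1))|E|/d$.
\end{theorem}

For $X\subseteq E$, let $\Gamma_X$ be the following bipartite graph. One side is $X$, and the other consists of the vertices of $\cH$ and the conflicts contained in $X$. Each $x\in X$ is joined to its $a$ vertices and to those conflicts that contain it. We refer to the vertices of $\Gamma_X$ as \emph{nodes}. We begin with the case in which $\Gamma_X$ has bounded degree and no short cycles.

\begin{lemma}\label{lem:girth}
Let $0<\ep<1$, and let $K\ge1$ and $D\ge4^K\ep^{-a}$ be integers. Put $R:=aD+\ell KD^{\ell}$ and $g:=4R+4$. Suppose that $X\subseteq E$ has the following properties:
\begin{enumerate}[label=(\roman*)]
\item each vertex of $\cH$ lies in at most $D$ members of $X$;
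\item for each $x\in X$ we have $\sum_C D^{1-|C|}\le K$, summing over conflicts $C$ with $x\in C\subseteq X$;
\item $\Gamma_X$ has no cycle of length at most $g$.
\end{enumerate}
Then $X$ contains a $\cC$-free matching of size at least $(1-\ep)|X|/D$.
\end{lemma}

\begin{proof}
By (i) and (ii), each $x\in X$ is at distance two in $\Gamma_X$ from fewer than $R$ nodes. So we can greedily label the members of $X$ from $\{1,\ldots,R\}$ in such a way that members at distance two get different labels. Order $X$ by increasing label, breaking ties arbitrarily.

Let $\rho:=(1-\ep)/D$. Start with $M=\emptyset$ and inspect the members of $X$ in order. Call $x$ \emph{available} if, at its turn, $M\cup\{x\}$ is a $\cC$-free matching. Let $\alpha_x$ be the unconditional probability that $x$ is available; this is a number that does not depend on the outcomes so far. Toss a fresh coin for $x$ with success probability $\rho/\alpha_x$, and add $x$ to $M$ if it is available and its coin succeeds. We show by induction along the order that $\alpha_x\ge\rho$. Then every step is well defined and every $x$ is added with probability exactly $\rho$, so some outcome has $|M|\ge\rho|X|$.

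Fix $x$, and let $M_x$ be the value of $M$ just before its turn. Obtain $\Gamma'$ from $\Gamma_X$ by deleting $x$ and the conflicts containing $x$. These nodes play no part in the process before the turn of $x$. Thus the decision about an earlier $y$ is determined by its coin and by the decisions about members of smaller label at distance two from $y$ in $\Gamma'$. Iterating, it is determined by the coins within distance $2(R-1)$ of $y$ in $\Gamma'$.

Call a node a \emph{root} if it is a vertex $v\in x$ or a member $y\ne x$ of a deleted conflict. Associate with these roots the events ``$M_x$ covers $v$'' and ``$y\in M_x$'', respectively. Each event is determined by the coins within distance $2R$ of its root in $\Gamma'$. Any two roots are joined by a path of length at most four through deleted nodes, so by (iii) their distance in $\Gamma'$ exceeds $4R$. Hence the events depend on disjoint sets of coins, and are mutually independent.

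By induction, events of the first kind have probability at most $D\rho=1-\ep$, and those of the second kind at most $\rho$. By (iii), two deleted conflicts have only $x$ in common. Since $1-z\ge4^{-z}$ for $0\le z\le1/2$, property (ii) gives
\[ \alpha_x\ \ge\ \ep^a\prod_{C:\ x\in C\subseteq X}\bigl(1-\rho^{|C|-1}\bigr)\ \ge\ \ep^a4^{-K}\ \ge\ \frac1D\ \ge\ \rho. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
By discarding conflicts that contain other conflicts, we may assume that none contains another. Fix $0<\ep<1/5$. By (C2), there is a constant integer $K\ge1$ such that $\sum_{C\ni x}d^{1-|C|}\le\ep K$ for all $x\in E$. Fix an integer $D\ge\max\{4^K\ep^{-a},a\ep^{-3}\}$, and let $g$ be as in Lemma~\ref{lem:girth}. Form $Y\subseteq E$ by keeping each edge independently with probability $p:=(1-\ep)D/d$. We delete a few members of $Y$ to achieve (i)--(iii).

Condition on $x\in Y$. At a given vertex of $x$, the number of other members of $Y$ has mean and variance at most $(1-\ep)D$. By Chebyshev's inequality, this number reaches $D$ at some vertex of $x$ with probability at most $a/(\ep^2D)\le\ep$. The sum in (ii), computed in $Y$, has mean $\sum_{C\ni x}(p/D)^{|C|-1}\le\ep K$. By Markov's inequality, it exceeds $K$ with probability at most $\ep$. Delete $x$ if either of these things happens. This achieves (i) and (ii), at an expected cost of at most $2\ep p|E|$ edges.

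For (iii), consider a cycle $x_1F_1x_2F_2\cdots x_tF_t$ in $\Gamma_E$, where $x_i\in E$ and $4\le2t\le g$. Its \emph{support} consists of the $x_i$ and the members of those $F_i$ that are conflicts. The cycle lies in $\Gamma_Y$ exactly when its support lies in $Y$. Call the cycle \emph{lean} if either no $F_i$ is a conflict, or some conflict $F_i$ has a \emph{private} member, that is, one which is neither an $x_j$ nor in another conflict on the cycle.

It is enough to destroy the lean cycles, because a shortest cycle in any $\Gamma_X$ is lean. To see this, let $F_i$ be a conflict on a shortest cycle. If $t=2$, then $F_i$ has a private member, since it has size at least three and lies in no other conflict. If $t\ge3$, take any $y\in F_i\setminus\{x_i,x_{i+1}\}$, with indices modulo $t$. If $y$ were some $x_j$, the cycle would have a chord. Otherwise, if $y$ were in another conflict $F_j$, then the path $F_iyF_j$ would close a cycle of length at most $t+2<2t$. So $y$ is private.

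\begin{claim}\label{clm:lean}
There are $o(|E|d^{z-1})$ lean cycles of length at most $g$ with support of size $z$.
\end{claim}

\begin{proof}[Proof of Claim]
There are $|E|$ choices for $x_1$. Suppose first that every $F_i$ is a vertex, so $z=t$. Each of $x_2,\ldots,x_{t-1}$ has $O(d)$ choices. The edge $x_t$ contains the distinct vertices $F_{t-1}\in x_{t-1}$ and $F_t\in x_1$, so by (C1) it has $o(d)$ choices.

Otherwise we may assume that $F_t$ is a conflict with a private member. For $i=1,\ldots,t-1$ in turn, choose $F_i$ and $x_{i+1}$. By (C1)--(C3), such a step can add $u\ge0$ new edges to the support in $O(d^u)$ ways. (When $F_i$ is a conflict, first specify which of the $O(1)$ known edges it contains; these include $x_i$.) Finally, $F_t$ contains at least two known edges and $u\ge1$ new ones, so by (C3) it has $o(d^u)$ choices.
\end{proof}

As $pd\le D$ and $z\le\ell g$, the expected number of these cycles in $\Gamma_Y$ is $o(p|E|)$. Delete $x_1$ from each. For large $d$, some outcome leaves a set $X$ satisfying (i)--(iii) with $|X|\ge(1-3\ep)p|E|$. Lemma~\ref{lem:girth} then gives a $\cC$-free matching of size at least $(1-5\ep)|E|/d$. Since $\ep$ was arbitrary, the theorem follows.
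\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first recall the statement.
\mainthm*

The lower bound is the usual one, and comes from the following classical result.

\begin{theorem}[Erd\H{o}s, Gallai~\cite{EGa}]\label{thm:path}
An $n$-vertex graph with no path on $k$ vertices has at most $(k-2)n/2$ edges.
\end{theorem}

Increasing $\ell$ only strengthens the upper bound, so we assume that $\ell\ge4$. A \emph{ring} is a cyclic sequence $B_1,\ldots,B_s$ of distinct vertex sets, with $s$ even and $4\le s\le\ell$, for which there are distinct vertices $v_1,\ldots,v_s$ with $v_i\in B_i\cap B_{i+1}$ (indices modulo $s$).

A \emph{block colouring} of $K_n$ is a family of edge-disjoint monochromatic cliques, called \emph{blocks}, each with between $2$ and $k-1$ vertices. Edges in no block are uncoloured. We identify each block with its vertex set. A block colouring is \emph{good} if
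\begin{enumerate}[label=(\Roman*)]
\item blocks of the same colour are vertex-disjoint, and
\item no ring of blocks alternates between two colours.
\end{enumerate}

The next lemma, proved in Subsection~\ref{subsec:partial}, is all that we need from the first stage.

\begin{lemma}\label{lem:partial}
For every $\ep>0$ and all sufficiently large $n$, there is a good block colouring of $K_n$ with at most $(1+\ep)n/(k-2)$ colours in which each vertex meets at most $\ep n$ uncoloured edges.
\end{lemma}

For the second stage we use a standard form of the Local Lemma. It follows from the general form \cite[Lemma~5.1.1]{AS} by giving each event a weight equal to twice its probability.

\begin{lemma}[Lov\'asz Local Lemma]\label{lem:lll}
Consider finitely many events, each determined by a nonempty set of at most $b$ variables from a family of independent random variables. Suppose that, for each variable, the probabilities of the events involving it sum to at most $1/(4b)$. Then with positive probability none of the events occurs.
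\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A monochromatic path on $k$ vertices closes to a $k$-cycle with at most two colours. So by Theorem~\ref{thm:path}, every $(C_{[k,\ell]},3)$-colouring of $K_n$ uses at least $(n-1)/(k-2)$ colours. We turn to the upper bound.

\begin{claim}\label{clm:good}
A good block colouring with no uncoloured edge is a $(C_{[k,\ell]},3)$-colouring.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that a cycle $Q$ of length between $k$ and $\ell$ sees at most two colours. Define a multigraph on the blocks: whenever the two edges of $Q$ at a vertex $v$ lie in different blocks, join these blocks by an edge labelled $v$. As $Q$ does not fit inside one block, following $Q$ gives a nonempty closed trail in this multigraph. So the multigraph has a cycle of length between $2$ and $\ell$. Length two is impossible, since two blocks share at most one vertex. By (I), the colours alternate along this cycle, so it is a ring that violates (II).
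\end{proof}

Fix $0<\delta<1$, and let $\ep\in(0,\delta)$ be sufficiently small. For the rest of this proof, implicit constants depend on $k,\ell,\delta$ but not on $\ep$. Take the colouring from Lemma~\ref{lem:partial}, and call its blocks and colours \emph{old}. Let $L$ be the set of uncoloured edges, and regard each of them as a block too. Now every pair of vertices lies in exactly one block. Each block meets $O(n)$ others, of which $O(\ep n)$ are in $L$ and $O(1)$ have any given old colour.

A \emph{square} is a ring $e,A,f,A'$ in which $e,f\in L$ and $A,A'$ are old blocks of the same colour. We call $\{e,f\}$ its \emph{pair}.

\begin{claim}\label{clm:squares}
Each edge of $L$ lies in $O(n)$ squares, and each old block lies in $O(\ep n)$ squares. Distinct squares have distinct pairs.
\end{claim}

\begin{proof}[Proof of Claim]
Given $e$ there are $O(n)$ choices for $A$, and given $A$ there are $O(\ep n)$ choices for $e$. Given both, there are $O(1)$ choices for $A'$, and then $O(1)$ for $f$.

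Suppose that $e=xy$ and $f=x'y'$ lie in two squares. Then the old blocks of one square contain $xx'$ and $yy'$, and those of the other contain $xy'$ and $yx'$. The blocks containing $xx',x'y,yy',y'x$ are distinct, because no old block contains $e$ or $f$. They form a ring which, by (I), alternates between two old colours. This contradicts (II).
\end{proof}

In each square, fix one of the two old blocks and call it the \emph{target}. Take two disjoint palettes, each consisting of $m:=\lceil\delta n\rceil$ new colours. Every block $B$ independently draws a uniformly random colour $\phi(B)$, from the first palette if $B\in L$ and from the second if $B$ is old. Say that a square with pair $\{e,f\}$ \emph{fires} if $\phi(e)=\phi(f)$. The final colouring is defined as follows.
\begin{quote}
A block $B$ gets the colour $\phi(B)$ if it is in $L$ or is the target of a square that fires. Every other block keeps its old colour.
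\end{quote}

To describe how this could fail to be good, we define three types of \emph{pattern}, each with at least two \emph{active} blocks.
\begin{enumerate}[label=(\alph*)]
\item Two intersecting blocks, both active. The pattern \emph{occurs} if they draw the same colour.
\item A ring $B_1,\ldots,B_{2j}$ with every block active. The pattern \emph{occurs} if the drawn colours alternate between two values.
\item A ring $B_1,\ldots,B_{2j}$ in which $B_2,B_4,\ldots,B_{2j}$ have the same old colour, and only the other $j$ blocks are active. The pattern \emph{occurs} if the active blocks all draw the same colour.
\end{enumerate}
We ignore patterns that cannot occur, and write $\bP(P)$ for the probability that $P$ occurs. We identify the squares with the patterns of type (c) that have $j=2$ and both active blocks in $L$.

\begin{claim}\label{clm:patterns}
For each block $B$, the sum of $\bP(P)$ over the patterns $P$ in which $B$ is active is $O(1)$. Those patterns that have a block in $L$ and are not squares contribute $O(\ep)$.
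\end{claim}

\begin{proof}[Proof of Claim]
There are $O(n)$ patterns of type (a) containing $B$, each of probability at most $1/m$.

For type (b), let $B_1=B$ and choose $B_2,\ldots,B_{2j-1}$ in turn, each in $O(n)$ ways. The last block contains two distinct vertices, one from each of its neighbours, so it has $O(1)$ choices. This gives $O(n^{2j-2})$ patterns, each of probability at most $m^{-(2j-2)}$.

For type (c), let $B_1=B$ and choose $B_2$ in $O(n)$ ways, which fixes the old colour. Next choose $B_3,\ldots,B_{2j-2}$ in turn. The $j-2$ active blocks among these have $O(n)$ choices each, and the others have $O(1)$. Then $B_{2j}$ has $O(1)$ choices because it meets $B$, and finally $B_{2j-1}$ has $O(1)$ choices. This gives $O(n^{j-1})$ patterns, each of probability at most $m^{-(j-1)}$. As $m\ge\delta n$, the first assertion follows.

Now suppose that the pattern has a block in $L$. The palettes are disjoint, so in type (a) both blocks are in $L$, and in types (b) and (c) every second block is in $L$. Unless the pattern is a square, one of the factors $O(n)$ above therefore counts the choices of an edge of $L$, and can be replaced by $O(\ep n)$.
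\end{proof}

We use two kinds of bad event.
\begin{enumerate}[label=(B\arabic*)]
\item For each pattern $P$ that has a block in $L$ and is not a square: $P$ occurs.
\item For each pattern $P$ with no block in $L$, and squares $S,S'$ whose targets are distinct active blocks of $P$: the pattern $P$ occurs and both $S$ and $S'$ fire.
\end{enumerate}

\begin{claim}\label{clm:lll}
For some choice of $\phi$, no bad event occurs.
\end{claim}

\begin{proof}[Proof of Claim]
Each bad event involves at most $\ell+4$ of the variables $\phi(B)$. Since $\ep$ is small, by Lemma~\ref{lem:lll} it suffices to show that the bad events involving a given $\phi(B)$ have total probability $O(\ep)$. For (B1), this is Claim~\ref{clm:patterns}.

In (B2), the squares $S,S'$ have distinct pairs by Claim~\ref{clm:squares}. So they both fire with probability $m^{-2}$, even if the pairs share an edge. This is independent of $P$, which involves only old blocks. Hence the event has probability $\bP(P)/m^2$. We now apply Claims~\ref{clm:squares} and~\ref{clm:patterns}.

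If $B$ is old, then it is active in $P$. Summing over $P$, then $S$, then $S'$ gives
\[ O(1)\cdot O(\ep n)\cdot O(\ep n)\cdot m^{-2}=O(\ep^2). \]
If $B\in L$, then by symmetry we may assume that $B$ lies in $S$. The choice of $S$ determines an active block of $P$, namely its target. Summing over $S$, then $P$, then $S'$ gives
\[ O(n)\cdot O(1)\cdot O(\ep n)\cdot m^{-2}=O(\ep). \qedhere\]
\end{proof}

Take $\phi$ from Claim~\ref{clm:lll}, and suppose that the final colouring violates (I) or (II). The violation involves a new colour, because the old colouring was good. So it is a pattern $P$ that occurs, whose active blocks have their drawn colours and whose other blocks have kept their old colours. It is not a square, since that square would have fired and its target would have lost its old colour. As no event (B1) occurs, $P$ has no block in $L$. So its active blocks are old blocks that were recoloured, and each is the target of a square that fires. Then an event (B2) occurs, a contradiction.

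Thus the final colouring is good, and by Claim~\ref{clm:good},
\[ r(K_n,C_{[k,\ell]},3)\le\frac{(1+\ep)n}{k-2}+2m\le\frac{n}{k-2}+3\delta n+2 \]
for all sufficiently large $n$. As $\delta$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:partial}}\label{subsec:partial}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
Put
\[ N:=\lceil(1+\ep)n\rceil,\qquad q:=\left\lfloor\frac{N-1}{k-2}\right\rfloor,\qquad d:=\binom{N-1}{k-2}. \]
Let $\cH$ be the following $\binom k2$-uniform hypergraph on $E(K_N)\cup(V(K_N)\times\{1,\ldots,q\})$. For each $(k-1)$-set $A\subseteq V(K_N)$ and colour $c\in\{1,\ldots,q\}$, it has an edge $(A,c)$ consisting of the pairs inside $A$ and the elements of $A\times\{c\}$. The conflicts are the sets $\{(A_1,c_1),\ldots,(A_s,c_s)\}$ in which $A_1,\ldots,A_s$ is a ring and the $c_i$ alternate between two colours. A $\cC$-free matching is then a good block colouring of $K_N$ with at most $q\le(1+\ep)n/(k-2)$ colours.

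Each $(v,c)$ has degree $d$ in $\cH$, and each edge of $K_N$ has degree $q\binom{N-2}{k-3}\le d$. Two vertices of an edge $(A,c)$ specify either at least three elements of $A$, or at least two elements of $A$ and the colour. So they lie together in $O(N^{k-3})=O(d/N)$ edges. This proves (C1).

To check (C2) and (C3), we count the conflicts of size $s$ containing $t$ given edges, where $1\le t<s$. There are $O(1)$ ways to place the given edges around the ring. The missing positions then form $b\ge1$ arcs. Fill each arc from one end. Each set has $O(d)$ choices because it meets its predecessor. The last set in the arc has only $O(d/N)$ choices, because it contains two distinct vertices from its neighbours. So the missing sets can be chosen in $O(d^{s-t}N^{-b})$ ways. If the given edges show both colours, the count is therefore $O(d^{s-t}/N)$. Otherwise no two of them are consecutive, so $b=t$. There are at most $N$ choices for the second colour, and the count is $O(d^{s-t}N^{1-t})$. This proves (C2) and (C3).

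By Theorem~\ref{thm:matching}, there is a good block colouring of $K_N$ that colours at least
\[ (1-o(1))\,\frac qd\binom{N}{k-1}\binom{k-1}{2}=(1-o(1))\binom N2 \]
edges. Hence only $o(n)$ vertices meet more than $\ep n$ uncoloured edges. For large $n$, we may choose $n$ of the other vertices. Restrict every block to these vertices, and discard the blocks left with fewer than two. This preserves (I) and (II), and gives the required colouring.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Our argument gives Theorem~\ref{thm:main} exactly as stated, and does not recover the quantitative refinements of the earlier proofs. The argument in~\cite{LM} saves a power of $n$ in the error term, and the one in~\cite{BBHZ} allows $\ell$ to be of order $\log\log n$.

The second stage above completes every good block colouring whose uncoloured graph has small maximum degree. In this generality, it would not be enough just to put new colours on the uncoloured edges. For example, let $k=3$, let $n>\ell\ge4$ be prime, and give $xy$ the colour $x+y \pmod n$. This colouring is good. Now uncolour all the edges $\{x,x+1\}$. The edges $\{x,x+1\}$ and $\{y,y+1\}$ form the pair of a square unless $y-x\in\{0,\pm1,\pm2\}$, so without recolouring they would need at least $n/5$ new colours.

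The colouring by $x+y$ also gives an explicit proof of the upper bound when $k=3$. We do not know of an analogue for larger $k$.

\begin{question}
For fixed $4\le k\le\ell$, is there an algebraic construction of a $(C_{[k,\ell]},3)$-colouring of $K_n$ with $n/(k-2)+o(n)$ colours?
\end{question}

\end{document}
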